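\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fed}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-squeezing without gauge symmetry]{A non-squeezing result for
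Schr\"odinger equations without gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of a non-local Floer equation we extend Gromov's non-squeezing theorem to a class of
symplectic embeddings of the Hilbert ball that need not be compact perturbations of linear maps.
It follows that every Schr\"odinger equation on the circle with a polynomial Hamiltonian
of degree at most four is non-squeezing on each $L^2$-ball, of any radius,
on which its flow is bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article applies non-local Floer theory to a rigidity problem for the equation
\begin{equation}\label{nls}
i\pp_t u+\pp_x^2u \,=\, F_{\bar u}(t,x,u,\bar u), \qquad x\in\T=\R/2\pi\Z ,
\end{equation}
where $F$ is a real-valued polynomial of degree at most four in $u$ and~$\bar u$.
Section~\ref{s:result} contains an abstract non-squeezing theorem and its consequence
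for~\eqref{nls} (Theorems~\ref{abs} and~\ref{pde}).
The abstract theorem is proved in Sections~\ref{s:lemmas} and~\ref{s:proof},
and its hypotheses are checked for~\eqref{nls} in Section~\ref{s:nls}.
We first explain where the problem comes from and why non-locality helps to solve it.

\subsection*{Non-squeezing in Hilbert space.}
By Gromov's theorem~\cite{Gr}, the shadow that a symplectic image of a ball of radius~$r$
in~$\R^{2n}$ casts on a symplectic plane has area at least~$\pi r^2$.
For a Hamiltonian PDE such an inequality says that the flow cannot reduce the uncertainty
of even one Fourier coefficient.
Kuksin~\cite{Ku} proved it for compact perturbations of linear flows, see also~\cite{Ri}.
Bourgain~\cite{Bo94} treated the cubic Schr\"odinger equation on the circle,
whose flow is not of this kind.
His strategy is to approximate the flow by a finite-dimensional one and to apply
Gromov's theorem. It has since been carried out for the KdV equation~\cite{CKSTT,Nt},
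for further Schr\"odinger equations with nonlinearity $|u|^2u$ \cite{KVZ1,KVZ2,Kw,Ho},
and under additional assumptions for the cubic Klein--Gordon equation~\cite{Me}.

There are also proofs that work in infinite dimensions from the start.
Abbondandolo and Majer~\cite{AM} assume that the image of the ball is convex.
Sukhov and Tumanov~\cite{ST} find holomorphic discs by Schauder's theorem, assuming that the
differential of the embedding is uniformly bounded on a higher level of a Hilbert scale.
Some assumption is needed, since Abbondandolo~\cite{Ab} recently constructed a
symplectomorphism of Hilbert space that squeezes a ball.
We refer to~\cite{Ab} for further literature.

\subsection*{The role of gauge symmetry.}
The result of~\cite{Bo94} covers $F=a(t,x)|u|^2+b(t,x)|u|^4$.
These functions are invariant under $u\mapsto e^{i\vartheta}u$, so that the $L^2$-norm is conserved.
Bourgain studied the general equation~\eqref{nls} in~\cite{Bo95}. There his approximations only give
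weaker statements, for instance that the diameter of a ball cannot shrink to zero.
Abbondandolo and Majer obtained non-squeezing for~\eqref{nls} on balls so small that they stay convex,
and they recorded the case of balls of arbitrary size as open, see~\cite[Introduction]{AM}.
Theorem~\ref{pde} settles this case whenever the solutions that start in the ball stay
bounded in~$L^2$ up to the time considered. This hypothesis is discussed in Remark~\ref{r:bound}.

The difficulty is visible for $F=\operatorname{Re}(u^3\bar u)$. Since
$$
2k+2k-k=3k \qquad\text{and}\qquad (2k)^2+(2k)^2+(-k)^2=(3k)^2 ,
$$
the modes $-k$, $2k$, $3k$ are in resonance, with a strength that does not decay as $k\to\infty$.
This interaction changes the $L^2$-norm of the high modes, and the low modes feel this norm.
A frequency truncation, however high, cuts through some of these resonances.

\subsection*{What non-locality is good for.}
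Our starting point is the work of Albers, Frauenfelder, and Schlenk~\cite{AFS}.
They read Floer's equation as an ODE on a scale of Hilbert spaces, which need not come from a~PDE.
A moving frame conjugates its linearization to a fixed self-adjoint operator up to lower order,
an integration by parts in the spirit of Robbin and Salamon~\cite{RS} gains one level of the scale,
and finite rank approximation turns this gain into compactness.
They also point out that non-local equations leave much more room for perturbations.

We run this scheme for loops in a Hilbert space.
(For Floer curves of PDEs with smoothing nonlinearities see Fabert~\cite{Fa}.)
The moving frame now removes a rotation that acts on all modes at once.
What remains is not compact, but it is \emph{sparse}: up to a small error only boundedly many modes
are excited, though these can be arbitrarily high.
A very short run of the linear Schr\"odinger flow hardly changes the equation,
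while it turns a high mode through a full circle.
Solutions that excite a high mode therefore come in approximate one-parameter families,
although the expected dimension is zero. A small perturbation that depends on the amplitudes of all
modes, and is thus highly non-local, removes them.
The surviving solutions give Palais--Smale sequences for the action functional.
Producing such sequences is the obstacle named in~\cite{AM}.

Several other ingredients are borrowed.
The linking argument and the shape of the Hamiltonian are those of Hofer and Zehnder~\cite{HZ}.
Our frame is the one in the similarity principle of Carleman, Bers, and Vekua.
That solutions moved by a circle action do not count goes back to Floer~\cite{Fl},
and perturbing in boundedly many rounds of rapidly decreasing size is modelled on
Donaldson~\cite{Do}.
The phase factor in Section~\ref{s:nls} is Bourgain's renormalization.
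Resonances are counted with the Elekes--Szab\'o theorem~\cite{ES,RSZ};
incidence geometry was used for the Schr\"odinger equation before,
for instance by Herr and Kwak~\cite{HK}.

\section{The non-squeezing result}\label{s:result}

Let $\HH=\ell^2(\N,\C)$, with standard basis $\{e_\nu\}$, real inner product
$\langle x,y\rangle=\operatorname{Re}\sum x_\nu\bar y_\nu$ and symplectic form
$\omega(x,y)=\langle ix,y\rangle$. We write $B_r$ for the open ball of radius~$r$ around~$0$.
For a finite set $A\subset\N$ let $\Pi_A$ be the orthogonal projection onto $\C^A\subset\HH$,
and put $\Pi_N=\Pi_{\{1,\dots,N\}}$.
Fix a non-decreasing unbounded function $f\colon\N\to[0,\infty)$. It defines the unitary group
$$
U_\tau x \,=\, \bigl\{e^{i\tau f(\nu)}x_\nu\bigr\}_{\nu\in\N}, \qquad \tau\in\R .
$$

\begin{fed}
A bounded set $\Sigma\subset\HH$ is \emph{sparse} if for every $\eps>0$ there is $M\in\N$
such that for each $y\in\Sigma$ there exists $A\subset\N$ with $|A|\le M$ and
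$\|y-\Pi_Ay\|\le\eps$.
\end{fed}

Relatively compact sets are sparse, and so is $\{e_\nu\}$.
Sparseness is preserved under sums and under multiplication by bounded sets of scalars.
A set that for every $\eps>0$ lies in the $\eps$-neighbourhood of a sparse set is sparse.

\begin{fed}
A map $g$ from $\HH$, or from a ball around~$0$, to~$\HH$ is \emph{almost equivariant} if
$$
\|g(U_\tau x)-U_\tau g(x)\|\to0 \quad\text{as }\tau\to0,
$$
uniformly for $x$ in bounded sets.
We use the same term for real-valued~$g$, with $U_\tau$ acting trivially on~$\R$.
\end{fed}

\begin{fed}
A map $\phi\colon B_r\to\HH$ is an \emph{admissible embedding} if there is a function
$\theta\colon B_r\to\R$ with the following properties.
\begin{itemize}
\item[$(\phi1)$] $\phi$ is a symplectomorphism onto an open set.
The maps $\phi$ and $\theta$ are of class~$C^2$, with bounded first and second derivatives.
\smallskip
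\item[$(\phi2)$] The set $\{\phi(x)-e^{i\theta(x)}x : x\in B_r\}$ is sparse.
\smallskip
\item[$(\phi3)$] $\phi$ and $\theta$ are almost equivariant.
\end{itemize}
\end{fed}

\begin{example*}
If $\phi=\id+K$ satisfies $(\phi1)$ and $\Pi_N\circ K\circ\Pi_N\to K$ uniformly,
then $\phi$ is admissible with $\theta=0$.
The map $x\mapsto\{e^{i(\|x\|^2+|x_\nu|^2)}x_\nu\}$ is admissible with $\theta=\|x\|^2$,
and is not a compact perturbation of a linear map.
\end{example*}

In both theorems, $P$ is the projection onto a two-dimensional symplectic subspace along its
$\omega$-orthogonal complement, and area is measured with~$\omega$.

\begin{thm}\label{abs}
Every admissible embedding $\phi\colon B_r\to\HH$ satisfies
$$\area\bigl(P\phi(B_r)\bigr)\,\ge\,\pi r^2 .$$
\end{thm}

We give $\T$ total measure~$1$ and identify $L^2(\T,\C)$ with~$\HH$ through the Fourier
coefficients $\hat u(k)$, ordered by~$|k|$.
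A solution of~\eqref{nls} on a compact interval~$I$ is an element of
$X_I=C^0(I,L^2(\T))\cap L^4(I\times\T)$ that satisfies Duhamel's formula.

\begin{thm}\label{pde}
Let $F$ be a real-valued polynomial of degree at most four in $u,\bar u$ whose coefficients
are continuous on $[0,T]\times\T$. Let $u_*\in L^2(\T)$ and $r>0$.
Suppose that the solutions of~\eqref{nls} with $u(0)\in u_*+B_r$ exist on $[0,T]$ and that
\begin{equation}\label{bound}
\sup\bigl\{\|u(t)\|_{L^2} : u(0)\in u_*+B_r,\ 0\le t\le T\bigr\}\,<\,\infty .
\end{equation}
Then $\area\{Pu(T) : u(0)\in u_*+B_r\}\ge\pi r^2$. In particular,
$$
\area\bigl\{\hat u(T,k) : u(0)\in u_*+B_r\bigr\}\,\ge\,\pi r^2 \quad\text{for every }k\in\Z .
$$
\end{thm}

\begin{rem}\label{r:bound}
(i) If $|\operatorname{Im}(\bar uF_{\bar u})|\le c\,(1+|u|^2)$, and in particular in the setting
of~\cite{Bo94}, the hypotheses hold for all $u_*$, $r$, $T$ by Gronwall's inequality.
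By the local theory in \S\ref{ss:flow} they hold on small balls around any solution,
which is the setting of~\cite{AM}, and on any ball for short times.
They are also open in~$F$. Hence for arbitrary $u_*$, $r$, $T$ they hold for all $F$ near a gauge
invariant one.

\smallskip
(ii) Solutions of~\eqref{nls} may blow up, so the question needs some hypothesis.
Condition~\eqref{bound} asks for more than the existence of each single solution.
We do not treat a ball on which all solutions exist up to time~$T$ without a common bound,
and we do not know whether such balls can be squeezed.
\end{rem}

\section{Two lemmas}\label{s:lemmas}

The first lemma takes the place of Schauder's theorem.
Note that a Lipschitz self-map of the Hilbert ball can move all points by a definite
amount~\cite{LS}.

\begin{lemma}\label{fix}
Let $B\subset\HH$ be a closed ball around~$0$, and let $\cT\colon B\to B$ be a Lipschitz and
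almost equivariant map with sparse image. Then $\inf_{x\in B}\|\cT(x)-x\|=0$.
\end{lemma}

\begin{proof}
We can assume that $B$ is the unit ball.
For $\eta>0$ let $\Theta_\eta\colon B\to B$ replace each entry $y_\nu$ by
$\max\{|y_\nu|-\eta,0\}\,y_\nu/|y_\nu|$.
This map is $1$-Lipschitz and commutes with~$U_\tau$, and its values have at most $\eta^{-2}$
non-zero entries. For every~$A$,
$$
\|\Theta_\eta y-y\|^2\,\le\,|A|\,\eta^2+\|y-\Pi_Ay\|^2 .
$$
Since $\cT(B)$ is sparse, $\Theta_\eta\circ\cT\to\cT$ uniformly as $\eta\to0$.
We may therefore assume that for some $M\ge1$ \emph{all values of $\cT$ have at most $M$
non-zero entries}. Put $Q_\rho=[0,\rho]+i[0,\rho]\subset\C$.

\begin{claim}\label{miss}
For $\rho,\ell>0$ there exists $\delta=\delta(M,\rho,\ell)\in(0,1]$ with the following property.
Let $|A|\le M$, $\mu\in A$, $Y\subset B\cap\C^A$, and let $q\colon Y\to\C^A$ be $\ell$-Lipschitz.
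Assume that for every $y\in Y$ there is $y'\in Y$ with $y'_\mu\in\R$ and
$\|q(y)-q(y')\|\le\delta$. Then some $\beta\in Q_\rho^A$ satisfies $\dist(\beta,q(Y))\ge\delta$.
\end{claim}

\begin{proof}
Let $n=|A|$. The set $\{y\in Y: y_\mu\in\R\}$ lies in a unit ball of real dimension $2n-1$,
so it contains a $\delta$-net of at most $(3/\delta)^{2n-1}$ points.
The balls of radius $(\ell+2)\delta$ around the images of these points cover the
$\delta$-neighbourhood of~$q(Y)$. Their total volume is at most $c(M,\ell)\,\delta$.
For small $\delta$ this is less than the volume $\rho^{2n}$ of~$Q_\rho^A$.
\end{proof}

\noindent{\bf The constants.}
Fix $\eps>0$ and a Lipschitz constant $\ell$ of~$\cT$. Set $\rho_0=\eps$.
For $j=0,\dots,M$ define successively
$$
\ell_j=\ell/\rho_j+1/\rho_j^2+4j\sqrt{2M}, \qquad \delta_j=\delta(M,\rho_j,\ell_j),
$$
and choose $\rho_{j+1}\in(0,\rho_j/2]$ with
\begin{equation}\label{rho}
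(\ell_j+3)\sqrt M\,\rho_{j+1}\,<\,\delta_j .
\end{equation}
Since $\cT$ is almost equivariant and $f$ is unbounded, there is $N_0$ with $f(N_0)>0$ and
\begin{equation}\label{N0}
\|\cT(U_\tau x)-U_\tau\cT(x)\|\,\le\,\min_j\rho_j\delta_j
\quad\text{for } x\in B,\ |\tau|\le2\pi/f(N_0).
\end{equation}
Since $B\cap\C^{N_0}$ is compact, there is $N\ge N_0$ with
\begin{equation}\label{N}
\|(\id-\Pi_N)\cT(y)\|\,\le\,\eps \quad\text{for } y\in B\cap\C^{N_0}.
\end{equation}

\noindent{\bf The perturbation.}
For $x\in B$ and $0\le j\le M$ let
$$
A_j(x)=\bigl\{\nu:|x_\nu|>\tfrac34\rho_j\bigr\}, \qquad
\chi_j(x)=\min\Bigl\{1,\ \tfrac4{\rho_j}\inf_\nu\bigl||x_\nu|-\tfrac34\rho_j\bigr|\Bigr\}.
$$
We shall choose vectors $\beta^j_A\in Q_{\rho_j}^A$ for all finite sets~$A$,
with $\beta^j_A=0$ if $|A|>M$ or $A\subset\{1,\dots,N_0\}$, and put
$$
b^j(x)\,=\,\chi_j(x)\,\beta^j_{A_j(x)}\,\in\,\HH .
$$
Whatever the choice, $b^j$ is $U_\tau$-invariant, bounded by $\sqrt{2M}\rho_j$,
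and $4\sqrt{2M}$-Lipschitz. The last point is clear for $x,x'$ with $A_j(x)=A_j(x')$.
Otherwise $\frac34\rho_j$ lies between $|x_\nu|$ and $|x'_\nu|$ for some~$\nu$, and then
$\chi_j(x)+\chi_j(x')\le\frac4{\rho_j}\|x-x'\|$.

Assume that $b^0,\dots,b^{j-1}$ have been constructed, and let $A$ with $|A|\le M$ contain an
index $\mu>N_0$. On $Y^j_A=\{x\in B:|x_\nu|\ge\rho_j\text{ for all }\nu\in A\}$ define
$$
q^j_A(x)\,=\,\Bigl\{\frac{\cT(x)_\nu}{x_\nu}-1-\sum_{l<j}b^l(x)_\nu\Bigr\}_{\nu\in A}\in\C^A .
$$
This map is $\ell_j$-Lipschitz. For $x\in Y^j_A$ there is $\tau$ with $|\tau|\le2\pi/f(N_0)$ such
that $(U_\tau x)_\mu$ is real, and $\|q^j_A(U_\tau x)-q^j_A(x)\|\le\delta_j$ by~\eqref{N0}.
Claim~\ref{miss} thus allows us to choose $\beta^j_A$ with
\begin{equation}\label{far}
\dist\bigl(\beta^j_A,\,q^j_A(Y^j_A\cap\C^A)\bigr)\,\ge\,\delta_j .
\end{equation}
This completes the construction. The entries of $b=b^0+\dots+b^M$ have non-negative real part
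and modulus at most~$3\eps$.

\medskip\noindent{\bf The approximate fixed point.}
Since $|1+b(x)_\nu|\ge1$, Brouwer's theorem gives $x\in B\cap\C^N$ with
\begin{equation}\label{br}
x_\nu\,=\,\frac{\cT(x)_\nu}{1+b(x)_\nu}, \qquad \nu=1,\dots,N .
\end{equation}
At most $M$ entries of $x$ are non-zero. Hence one of the $M+1$ intervals $[\rho_{j+1},\rho_j)$
contains none of the numbers~$|x_\nu|$. For this $j$ put $A=A_j(x)$ and $y=\Pi_Ax$. Then
$$
\chi_j(x)=1, \qquad |x_\nu|\ge\rho_j \text{ for }\nu\in A, \qquad \|x-y\|\le\sqrt M\rho_{j+1}.
$$
Suppose that $A\not\subset\{1,\dots,N_0\}$.
By~\eqref{br} we have $q^j_A(x)=\beta^j_A+\sum_{l>j}\Pi_Ab^l(x)$, and so
$$
\|q^j_A(y)-\beta^j_A\|\,\le\,\ell_j\sqrt M\rho_{j+1}+2\sqrt{2M}\rho_{j+1}\,<\,\delta_j
$$
by~\eqref{rho}. This contradicts~\eqref{far}. Therefore $y\in\C^{N_0}$.
By~\eqref{rho} for $j=0$,
$$
\|\cT(x)-\cT(y)\|\,\le\,\ell\sqrt M\rho_1\,\le\,\rho_0\ell_0\sqrt M\rho_1\,\le\,\eps .
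$$
Together with~\eqref{N} we find $\|(\id-\Pi_N)\cT(x)\|\le2\eps$.
Finally, $\|\Pi_N\cT(x)-x\|\le3\eps$ by~\eqref{br}. Hence $\|\cT(x)-x\|\le5\eps$.
\end{proof}

The second lemma concerns the linear Floer equation. Let $S^1=\R/\Z$ and consider the scale
$E_k=W^{k,2}(S^1,\HH)$ with the fundamental operator $\cF=-i\pp_t$.
Split $E_0=E^-\oplus E^+$, where a loop $\sum_je^{2\pi ijt}x^{(j)}$ lies in $E^-$ if only
$j\le0$ occur and in $E^+$ if only $j\ge1$ occur. For $L>0$ let $Z=[0,L+1]\times S^1$.
We view maps on~$Z$ as paths of loops, so that
$$
W^{1,2}(Z,\HH)\,=\,L^2([0,L+1],E_1)\cap W^{1,2}([0,L+1],E_0)\,\subset\,C^0([0,L+1],E_{1/2}).
$$

\begin{lemma}\label{lin}
For $b\in L^\infty(Z,\R)$ there is a linear map $\cG_b\colon L^\infty(Z,\HH)\to W^{1,2}(Z,\HH)$,
commuting with all $U_\tau$ and~$\Pi_A$, such that $v=\cG_bg$ solves
\begin{equation}\label{bvp}
\pp_sv+\cF v=bv+g, \qquad v(0)\in E^-, \quad v(L+1)\in E^+ .
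\end{equation}
If $b,b',g,g'$ are bounded by $R$ in $L^\infty$, then with $c=c(R,L)$,
$$
\|\cG_bg\|_{W^{1,2}}\le c, \qquad
\|\cG_bg-\cG_{b'}g'\|_{L^2}\le c\,\bigl(\|b-b'\|_{L^2}+\|g-g'\|_{L^2}\bigr).
$$
\end{lemma}

\begin{proof}
For $b=0$ define the Fourier coefficients of $v=\cG_0g$ by
$$
v^{(j)}(s)=\int_{s_j}^se^{-2\pi j(s-s')}g^{(j)}(s')\,ds', \qquad
s_j=\begin{cases}0,& j\ge1,\\ L+1,& j\le0.\end{cases}
$$
Summing the geometric series we see that $\cG_0$ is convolution with $z/(1-z)$, where
$z=e^{-2\pi s+2\pi it}$. This kernel is locally integrable, so $\cG_0$ is bounded on $L^2$
and on~$L^\infty$. If $g$ has finitely many non-zero Fourier coefficients,
the symmetry of $\cF$ gives
$$
\|g\|^2_{L^2}=\|\pp_sv\|^2_{L^2}+\|\cF v\|^2_{L^2}
+\langle\cF v(L+1),v(L+1)\rangle-\langle\cF v(0),v(0)\rangle .
$$
The boundary conditions make the contribution of the last two terms non-negative.
By density, $\cG_0\colon L^2\to W^{1,2}$ is bounded and solves~\eqref{bvp} for $b=0$.
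The same holds for $\C$-valued maps.

For general $b$ put $\sigma=\cG_0b\in(W^{1,2}\cap L^\infty)(Z,\C)$.
The moving frame $\Phi=e^{-\sigma}$ satisfies
$$
\Phi\circ(\pp_s+\cF-b)\circ\Phi^{-1}\,=\,\pp_s+\cF .
$$
The power series of the exponential shows that $e^{\sigma(0)}$ has only frequencies $j\le0$
and that $e^{\sigma(L+1)}$ has only frequencies $j\ge0$.
Hence $\Phi^{-1}$ preserves the boundary conditions, and
$\cG_bg=\Phi^{-1}\cG_0(\Phi g)$ solves~\eqref{bvp}.
Both factors of this product are bounded in $W^{1,2}\cap L^\infty$,
and as elements of $L^2$ they are Lipschitz functions of $(b,g)\in L^2\times L^2$.
This gives the two estimates. Since $\Phi$ and the kernel are scalar,
$\cG_b$ commutes with $U_\tau$ and~$\Pi_A$.
\end{proof}

\section{Proof of Theorem~\ref{abs}}\label{s:proof}

For $H\in C^1(\HH,\R)$ the action functional and its unregularized gradient are
$$
\cA_H(x)=\pi\sum_{j\in\Z}j\,\|x^{(j)}\|^2-\int_0^1H(x)\,dt, \qquad
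\nabla\cA_H(x)=\cF x-\nabla H(x).
$$
We shall deduce the theorem from the following proposition.

\begin{prop}\label{ps}
Suppose that $H\ge0$ has the following properties.
\begin{itemize}
\item[$(H1)$] $H$ vanishes near $0$, and $\nabla H$ is bounded and Lipschitz.
\item[$(H2)$] $\nabla H(y)=a(y)y+K(y)$, where $a\colon\HH\to\R$ and $K\colon\HH\to\HH$ are bounded,
Lipschitz and almost equivariant, and $K(\HH)$ is sparse.
\item[$(H3)$] There are $\Lambda,c_0>0$ with $H(y)\ge\pi\Lambda^2+1+c_0(|y_1|-\Lambda)$
for all~$y$.
\end{itemize}
Then there are loops $x_n\in E_1$ with $\|\nabla\cA_H(x_n)\|_{E_0}\to0$ and $\inf_n\cA_H(x_n)>0$.
\end{prop}

\begin{proof}
{\bf Linking.}
For $x\in E^+\cap E_{1/2}$ put
$$
|x|_\sigma^2=\sum_{j\ge1}j^{2\sigma}\|x^{(j)}\|^2, \qquad
[x]^2=\sum_{j\ge1}\frac{1-e^{-4\pi j}}{4\pi j}\,\|x^{(j)}\|^2 .
$$
The norm $[x]$ is equivalent to $|x|_{-1/2}$. By $(H1)$ we have $H(y)\le c\|y\|^3$.
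The Sobolev embedding $E_{1/6}\subset L^3$, which follows from the scalar case by Minkowski's
inequality, and interpolation give
$\int H(x)\,dt\le c\,|x|_{1/6}^3\le c\,|x|_{-1/2}|x|^2_{1/2}$.
Hence there is $\alpha\in(0,1]$ such that for all $\kappa\in[0,1]$,
\begin{equation}\label{low}
\cA_{\kappa H}(x)\,\ge\,[x]^2 \quad\text{if } x\in E^+\cap E_{1/2},\ [x]\le4\alpha .
\end{equation}
Now let $x\in E_{1/2}$ lie in $E^-+\lambda e^{2\pi it}e_1$ with $\lambda\ge0$.
Then $\int|x_1(t)|\,dt\ge\lambda$, and so by $(H3)$,
\begin{equation}\label{up}
\cA_{\kappa H}(x)\le\pi\lambda^2, \qquad\text{and}\qquad \cA_H(x)\le-1\ \text{ if }\lambda=\Lambda .
\end{equation}

\noindent{\bf The non-local Floer equation.}
Choose Lipschitz functions $\lambda\colon\R\to[0,\Lambda]$ and $\kappa\colon\R\to[0,1]$ with
$$
\lambda(m)=\begin{cases}\Lambda,&m\le\alpha,\\0,&m\ge2\alpha,\end{cases}\qquad
\kappa(m)=\begin{cases}1,&m\le2\alpha,\\0,&m\ge3\alpha.\end{cases}
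$$
Fix $L>0$. For $w\in L^2(Z,\HH)$ let $m(w)$ be the $L^2$-norm of $w$ on $[L,L+1]\times S^1$,
and write $\lambda_w=\lambda(m(w))$ and $\kappa_w=\kappa(m(w))$.
Let $\chi$ be the indicator function of $[0,L]\times S^1$ and let
$\zeta(s,t)=e^{-2\pi s+2\pi it}e_1$. We look for approximate solutions of
$$
\pp_sw+\cF w=\kappa_w\,\chi\,\nabla H(w), \qquad
w(0)\in E^-+\lambda_w\zeta(0), \quad w(L+1)\in E^+ .
$$
With $b_w=\kappa_w\chi\,a(w)$ define
$$
\cT(w)\,=\,\lambda_w\zeta+\cG_{b_w}\bigl(b_w\lambda_w\zeta+\kappa_w\chi K(w)\bigr).
$$
Since $(\pp_s+\cF)\zeta=0$, the map $v=\cT(w)$ satisfies
\begin{equation}\label{v}
\pp_sv+\cF v=\kappa_w\chi\bigl(a(w)v+K(w)\bigr), \qquad
v(0)\in E^-+\lambda_w\zeta(0), \quad v(L+1)\in E^+ .
\end{equation}
By $(H2)$ and Lemma~\ref{lin}, $\cT$ is a Lipschitz self-map of $L^2(Z,\HH)$,
and its image is bounded in $W^{1,2}(Z,\HH)$.

\begin{claim}\label{app}
For every $\eps>0$ there is $w$ with $\|\cT(w)-w\|_{L^2}\le\eps$.
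\end{claim}

\begin{proof}
Cut $Z$ into $d$ small rectangles, and let $\mathcal Q$ be the orthogonal projection of $L^2(Z,\HH)$
onto the space $\HH^d$ of maps that are constant on each of them.
By the $W^{1,2}$-bound and Poincar\'e's inequality, we can choose the rectangles so small that
$\|\cT(w)-\mathcal Q\cT(w)\|_{L^2}\le\eps/2$ for all~$w$.

After renumbering its basis, $\HH^d$ is a space as in Section~\ref{s:result},
with each value of $f$ repeated $d$ times. The Lipschitz map $\mathcal Q\cT$ takes $\HH^d$
into a closed ball $B\subset\HH^d$. The maps $w\in B$ are uniformly bounded, and
$m(U_\tau w)=m(w)$. Hence
$$
b_{U_\tau w}-b_w, \qquad K(U_\tau w)-U_\tau K(w), \qquad U_\tau\zeta-\zeta
$$
tend to zero uniformly as $\tau\to0$. By Lemma~\ref{lin}, $\mathcal Q\cT$ is almost
equivariant on~$B$.

Given $\eta>0$, choose $M$ for the sparse set $K(\HH)$ and the error~$\eta$.
Since $w\in B$ takes at most $d$ values, there is a set $A\ni1$ with $|A|\le dM+1$ and
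$\|(\id-\Pi_A)K(w)\|_{L^\infty}\le\eta$. Then
$$
(\id-\Pi_A)\cT(w)\,=\,\cG_{b_w}\bigl(\kappa_w\chi\,(\id-\Pi_A)K(w)\bigr)
$$
has $L^2$-norm at most $c\,\eta$. Thus $\mathcal Q\cT(B)$ is sparse,
and Lemma~\ref{fix} proves the claim.
\end{proof}

\noindent{\bf The action along $v$.}
Take $w$ as in Claim~\ref{app} and write $v=\cT(w)$, $m=m(w)$, $\kappa=\kappa_w$.
By~\eqref{v}, on $[0,L]$ we have $\pp_sv=-\nabla\cA_{\kappa H}(v)+e$, where
$$
e\,=\,\kappa\bigl(a(w)(v-w)+\nabla H(w)-\nabla H(v)\bigr), \qquad \|e\|_{L^2}\le c\,\eps .
$$
Choose $\eps\le\alpha/2$ so small that $\|e\|_{L^2}\le\alpha/2$.
Since $v\in W^{1,2}(Z,\HH)$, the action is absolutely continuous along~$v$, with derivative
$\langle\nabla\cA_{\kappa H}(v),\pp_sv\rangle$. Hence for $s\in[0,L]$,
\begin{equation}\label{energy}
\cA_{\kappa H}(v(L))+\frac12\int_s^L\|\nabla\cA_{\kappa H}(v)\|^2_{E_0}\,ds'
\,\le\,\cA_{\kappa H}(v(s))+\frac{\alpha^2}8 .
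\end{equation}
On $[L,L+1]$ we have $\pp_sv+\cF v=0$. Therefore $v(L)\in E^+$ and $[v(L)]=m(v)$,
and this number differs from $m$ by at most~$\alpha/2$.

If $m\ge3\alpha$, then $v=0$ and so $m\le\alpha/2$, which is absurd.
Thus $m<3\alpha$, and \eqref{low} gives $\cA_{\kappa H}(v(L))\ge m(v)^2$.
If $m\ge2\alpha$, then $\lambda_w=0$, and \eqref{up} and \eqref{energy} yield
$(3\alpha/2)^2\le\alpha^2/8$. If $m\le\alpha$, they yield $0\le-1+\alpha^2/8$.
We conclude that $\alpha<m<2\alpha$. Hence $\kappa=1$ and $\cA_H(v(L))\ge\alpha^2/4$.
Using \eqref{up} and~\eqref{energy} once more,
$$
\cA_H(v(s))\ge\frac{\alpha^2}8\ \text{ on }[0,L], \qquad
\int_0^L\|\nabla\cA_H(v)\|^2_{E_0}\,ds\le2\pi\Lambda^2 .
$$
So for some $s$ the loop $v(s)$ lies in $E_1$ and
$\|\nabla\cA_H(v(s))\|^2_{E_0}\le2\pi\Lambda^2/L$.
Since $\alpha$ and $\Lambda$ do not depend on~$L$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
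A linear symplectic isomorphism has the same norm as its inverse.
By $(\phi1)$ and the inverse function theorem we thus have:
\begin{itemize}
\item[$(*)$] For $r'<r$ there are $\delta,c>0$ such that for every $x\in B_{r'}$ the ball of
radius~$\delta$ around $\phi(x)$ lies in $\phi(B_r)$, and $\phi^{-1}$ is $c$-Lipschitz on this ball.
\end{itemize}
Assume that $\area(P\phi(B_r))<\pi r^2$.

\medskip\noindent{\bf Normalization.}
After composing $\phi$ with a linear symplectomorphism that differs from the identity by an
operator of finite rank, we can assume that $P\phi$ is the first component~$\phi_1$.
Choose $r'<r$ with $\area\phi_1(B_r)<\pi r'^2$.
By~$(*)$, the closure $C$ of $\phi_1(B_{r'})$ is a compact subset of $\phi_1(B_r)$.
On a large disc there is an area form that is standard near~$C$ and has total area $\pi\varrho^2$
with $\varrho<r'$. Moser's theorem then gives an area preserving embedding $\psi$ of a
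neighbourhood of~$C$ into the open disc of radius~$\varrho$, and we can arrange
$\psi(\phi_1(0))=0$. We restrict $\phi$ to $B_{r'}$, compose it with $\psi\times\id$,
and subtract its value at~$0$.

Each of these steps adds to $\phi$ a map $\Pi\circ g\circ\Pi\circ\phi$, where $\Pi$ is an
orthogonal projection of finite rank and $g$ is smooth near the closure of the image
of~$\Pi\circ\phi$. Since $\|\Pi(U_\tau-\id)\|$ and $\|(U_\tau-\id)\Pi\|$ tend to zero
with~$\tau$, admissibility is preserved. Writing $r$ for $r'$ we have achieved
$$
\phi(0)=0 \qquad\text{and}\qquad |\phi_1|<\varrho<r\ \text{ on }B_r .
$$

\noindent{\bf The Hamiltonian.}
Fix $\varrho<\varrho'<r'<r$. Choose a smooth function $h_0$ on $[0,\infty)$ that vanishes near~$0$,
equals $\pi\varrho'^2$ on $[r'^2,\infty)$, and satisfies $0\le h_0'<\pi$. Put
$H_0(\phi(x))=h_0(\|x\|^2)$, and $H_0=\pi\varrho'^2$ outside $\phi(B_r)$.
By $(*)$ this function is of class~$C^1$.
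For $\Lambda>\varrho'$ let $h_1$ be the convex $C^1$-function on $[0,\infty)$ with
$$
h_1=0\text{ on }[0,\varrho], \qquad h_1'\text{ affine on }[\varrho,\varrho'], \qquad
h_1'(\rho)=3\pi\min\{\rho,\Lambda\}\text{ for }\rho\ge\varrho' .
$$
Take $\Lambda$ so large that $h_1(\Lambda)\ge\pi\Lambda^2+1$, and set
$H(y)=H_0(y)+h_1(|y_1|)$. Then $(H3)$ holds by the convexity of~$h_1$.

We check $(H1)$ and $(H2)$. The gradient of $h_1(|y_1|)$ is bounded, Lipschitz and equivariant,
with values in~$\C e_1$, so it can be included in~$K$. To deal with $H_0$ write
$$
R(x)=\phi(x)-e^{i\theta(x)}x, \qquad \dot R(x)=DR(x)(ix), \qquad \dot\theta(x)=D\theta(x)(ix).
$$
By $(\phi1)$, the maps $\dot R$ and $\dot\theta$ are bounded and Lipschitz,
and they are uniform limits of difference quotients such as $(R(e^{is}x)-R(x))/s$.
Hence they are almost equivariant, and $\dot R$ has sparse image.
Since $\phi$ is symplectic, $i\nabla H_0(\phi(x))=2h_0'(\|x\|^2)\,D\phi(x)(ix)$, that is,
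\begin{equation}\label{grad}
\nabla H_0(\phi(x))\,=\,2h_0'\,(1+\dot\theta)\,\phi(x)\,-\,2h_0'\,\bigl((1+\dot\theta)R+i\dot R\bigr).
\end{equation}
Now let $g$ be any bounded, Lipschitz and almost equivariant map on $B_r$ that vanishes
outside~$B_{r'}$. Then $g\circ\phi^{-1}$, extended by zero, has the same three properties on~$\HH$.
Indeed, it is Lipschitz by~$(*)$. If $y=\phi(x)$ with $x\in B_{r'}$, then
$\phi^{-1}(U_\tau y)-U_\tau x\to0$ uniformly by $(\phi3)$ and~$(*)$.
The case $U_\tau y\in\phi(B_{r'})$ is symmetric, and in the remaining case the map vanishes at
both $y$ and~$U_\tau y$. Applying this to the terms in~\eqref{grad} we obtain $(H1)$ and~$(H2)$.

\medskip\noindent{\bf The contradiction.}
Let $x_n$ be the loops from Proposition~\ref{ps}, and let $y_n$ solve
$\dot y_n=i\nabla H(y_n)$ with $y_n(0)=x_n(0)$. By Gronwall's inequality,
$x_n-y_n\to0$ in $W^{1,2}([0,1],\HH)$. Hence $y_n(1)-y_n(0)\to0$,
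and since $\nabla H$ is bounded,
\begin{equation}\label{act}
\cA_H(x_n)=\int_0^1\Bigl(\tfrac12\bigl\langle-i\dot y_n,\,y_n-y_n(0)\bigr\rangle-H(y_n)\Bigr)dt+o(1).
\end{equation}
As $H\ge0$ and $\inf_n\cA_H(x_n)>0$, no subsequence of $\dot y_n$ tends to zero uniformly.
The set $\phi(B_{r'})$ is invariant under the flow.
After passing to a subsequence we are in one of two cases.

In the first case $y_n(t)=\phi(e^{i\vartheta_nt}\xi_n)$ with $\xi_n\in B_{r'}$ and
$0\le\vartheta_n\le2\max h_0'<2\pi$. By~$(*)$ we get $|e^{i\vartheta_n}-1|\,\|\xi_n\|\to0$.
Hence $\vartheta_n\|\xi_n\|\to0$ and $\dot y_n\to0$, which is excluded.

In the second case $y_n$ lies outside $\phi(B_{r'})$. Then only its first component moves.
We can assume that it runs along a circle of radius $\rho_n>\varrho$, with angular velocity
$\vartheta_n=h_1'(\rho_n)/\rho_n\in[0,3\pi]$. Since $\rho_n|e^{i\vartheta_n}-1|\to0$ while
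$\rho_n\vartheta_n$ stays away from zero, $\vartheta_n\to2\pi$.
A subsequence of $\rho_n$ thus converges to a solution $\rho\ge\varrho$ of $h_1'(\rho)=2\pi\rho$,
and by~\eqref{act} the actions converge to
$$
\pi\rho^2-\pi\varrho'^2-h_1(\rho).
$$
Either $\rho<\varrho'$, or $\rho=\frac32\Lambda$ and $h_1(\rho)\ge\frac52\pi\Lambda^2>\pi\rho^2$.
So the limit is negative. This contradiction proves the theorem.
\end{proof}

\section{The case of Schr\"odinger's equation}\label{s:nls}

We now prove Theorem~\ref{pde}. Let $f$ take the value $k^2$ on the mode $e^{ikx}$, so that
$U_{-t}=S(t):=e^{it\pp_x^2}$. For $\xi\in B_r$ let $u$ be the solution with $u(0)=u_*+\xi$,
and put
\begin{equation}\label{phi}
\phi(\xi)=S(-T)u(T), \qquad \mu(t)=\int_\T F_{u\bar u}(t,x,u,\bar u)\,dx, \qquad
\theta(\xi)=-\int_0^T\mu(t)\,dt .
\end{equation}
The function $\mu$ is real, and it is uniformly bounded by~\eqref{bound}.

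\begin{prop}\label{adm}
$\phi$ is an admissible embedding.
\end{prop}

Since $S(T)$ is symplectic, Theorem~\ref{pde} follows from this proposition and
Theorem~\ref{abs}, applied with the projection $S(-T)PS(T)$.
We verify $(\phi1)$ and $(\phi3)$ in \S\ref{ss:flow}, and $(\phi2)$ in \S\ref{ss:sparse}.

\subsection{The flow}\label{ss:flow}
For $u=\sum u_{l,k}e^{i(lt+kx)}$ Bourgain~\cite{Bo93} proved
$$
\|u\|^2_{L^4(\T^2)}\,\le\,c\sum_{l,k}\bigl(1+|l+k^2|\bigr)^{3/4}|u_{l,k}|^2 .
$$
Let $I$ be an interval of length at most~$1$. Apply the inequality to $\beta(t)S(t)v$, where
$\beta$ is a bump function equal to $1$ on~$I$ with $\|\beta\|_{W^{3/8,2}}\le c|I|^{1/8}$. This gives
\begin{equation}\label{s1}
\|S(t)v\|_{L^4(I\times\T)}\,\le\,c\,|I|^{1/8}\|v\|_{L^2}.
\end{equation}
For $t_0\in I$ let $\mathcal Dg=\int_{t_0}^tS(t-s)g(s)\,ds$. Then on $I\times\T$,
\begin{equation}\label{s2}
\|\mathcal Dg\|_{C^0(I,L^2)}\le c\,|I|^{1/8}\|g\|_{L^{4/3}}, \qquad
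\|\mathcal Dg\|_{L^4}\le c\,|I|^{1/4}\|g\|_{L^{4/3}} .
\end{equation}
The first estimate is dual to~\eqref{s1}. The second follows by composing the two and using the
Christ--Kiselev lemma~\cite{CK}, by which an integral operator from $L^p$ to $L^q$, $p<q$,
stays bounded, with norm at most $c(p,q)$ times larger, if its kernel is restricted to $s<t$.

\medskip\noindent{\bf Property $(\phi1)$.}
Extend the coefficients of $F$ constantly in $t$ beyond $[0,T]$.
The map $u\mapsto F_{\bar u}$ is a continuous polynomial from $L^4$ to~$L^{4/3}$.
By \eqref{s1}, \eqref{s2} and the contraction principle, \eqref{nls} has a unique solution in~$X_I$
once $|I|$ is small in terms of the $L^2$-norm of the initial value and the sup-norm of the
coefficients. It depends smoothly on these data, with derivatives bounded in the same terms.
By~\eqref{bound} a fixed number of such steps covers an interval $J$ that contains $[0,T]$
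in its interior. Hence $\xi\mapsto u\in X_J$ is smooth on~$B_r$, and it is bounded together with
its first two derivatives. The same then holds for $\phi$ and~$\theta$.
The iteration also gives \emph{stability}: if a solution on $[0,T]$ and the coefficients are bounded
by a given constant, then a small change of size $\delta$ of the initial value and of the coefficients
changes the solution by $O(\delta)$ in~$X_{[0,T]}$.

The equation and its linearization can be solved backwards, so $\phi$ is a diffeomorphism onto
an open set. The linearized equation is $i\pp_tv+\pp_x^2v=\mathcal Hv$ with
$\mathcal Hv=F_{u\bar u}v+F_{\bar u\bar u}\bar v$. Two of its solutions satisfy
$$
\omega(v,w)\big|_{t=0}^{t=T}\,=\,\int_0^T\bigl(\langle\mathcal Hv,w\rangle-\langle v,\mathcal Hw\rangle\bigr)\,dt\,=\,0 .
$$
The first identity holds for smooth data and smooth right-hand sides in place of $\mathcal Hv$ and
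$\mathcal Hw$, and extends by \eqref{s1}, \eqref{s2} and density.
The second holds because $F$ is real. So $\phi$ is symplectic.

\medskip\noindent{\bf Property $(\phi3)$.}
All error terms below are uniform in~$\xi$ as $\tau\to0$. By~\eqref{s2},
$$
u(t+\tau)=S(\tau)u(t)+O(|\tau|^{1/8}) \quad\text{in } L^2(\T), \qquad t\in[0,T].
$$
Let $\tilde u$ be the solution with $\tilde u(0)=u_*+S(\tau)\xi$.
The function $u(\cdot+\tau)$ has initial value $\tilde u(0)+o(1)$, and it solves~\eqref{nls} with
coefficients shifted in time, hence changed by~$o(1)$. By stability,
$\tilde u=u(\cdot+\tau)+o(1)$ in~$X_{[0,T]}$.
Therefore $\tilde u(T)=S(\tau)u(T)+o(1)$, and the function in~\eqref{phi} that belongs to
$\tilde u$ is $\mu(\cdot+\tau)+o(1)$. This proves~$(\phi3)$.

\subsection{Counting resonances}
Fix $n\in\{0,1,2,3\}$, signs $\epsilon_0,\dots,\epsilon_n$, and $p,q\in\Z$.
Let $\cR$ be the set of tuples $(k_0,\dots,k_n)\in\Z^{n+1}$ with
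\begin{equation}\label{res}
\sum_j\epsilon_jk_j=p, \qquad \sum_j\epsilon_jk_j^2=q .
\end{equation}
A tuple is \emph{paired} if $k_j=k_l$ for some $j,l$ with $\epsilon_j=-\epsilon_l$.
Let $\cR^*\subset\cR$ be the set of tuples that are not paired.
Two numbers are determined up to order by their sum and the sum of their squares, and two different
numbers are determined by their difference and the difference of their squares. Hence for $n\ge1$:
\begin{itemize}
\item[$(\dagger)$] At most two elements of $\cR^*$ have prescribed entries at $n-1$ given places.
\end{itemize}

\begin{lemma}\label{count}
If $n=3$, then $|\cR^*\cap A^4|\le c\,|A|^{11/6}$ for all finite $A\subset\Z$, where $c=c(p,q)$.
\end{lemma}

\begin{proof}
We use the following theorem of Raz, Sharir, and de Zeeuw \cite[Theorem~1.1]{RSZ}.
Let $G\in\C[x,y,z]$ be irreducible, with no partial derivative identically zero.
Then either $G$ has $O(N^{11/6})$ zeros in every product of three sets of size~$N$,
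or near each point of the surface $G=0$ outside some curve this surface has the form
$\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$, with analytic functions $\varphi_j$ that have
analytic inverses.

Let the surface be the graph of a rational function $z=g(x,y)$.
In the second case, $g_x/g_y=\varphi_1'(x)/\varphi_2'(y)$ on an open set.
Then $g_x/g_y$ is the product of a rational function of~$x$ and a rational function of~$y$,
and its zeros and poles lie on finitely many lines parallel to the axes.
We shall exclude this by computing $g_x/g_y$. Below, $\gamma$ is a constant that depends on $p,q$.
Up to relabelling and an overall sign there are four cases.

If all signs agree, $\cR$ is finite.

Let $k_1+k_2+k_3-k_0=p$. Put $(x,y,z)=(k_1-\frac p2,\,k_2-\frac p2,\,k_0-\frac p2)$.
Eliminating $k_3$ from~\eqref{res} we get the irreducible equation
$(x+y)z=x^2+xy+y^2+\gamma$, for which
$$
\frac{g_x}{g_y}\,=\,\frac{x^2+2xy-\gamma}{y^2+2xy-\gamma}.
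$$
This function vanishes along the curve $y=(\gamma-x^2)/2x$, which is not parallel to an axis.
So the first alternative holds. Since $(x,y,z)$ determines the tuple, the bound follows.

Let $k_1+k_2-k_3-k_0=p\ne0$. Put $(x,y,z)=(k_1,k_3,k_2)$ and $s=y-x+p$.
Eliminating $k_0$ we get the irreducible equation $sz=s(y+p)-(py+\gamma)$, for which
$$
\frac{g_x}{g_y}\,=\,-\frac{py+\gamma}{s^2-ps+py+\gamma}.
$$
This function has a pole along a parabola, and the bound follows as before.

Finally let $k_1+k_2-k_3-k_0=p=0$. Then $2(k_3-k_1)(k_3-k_2)=-q$.
On $\cR^*$ both factors are non-zero, hence bounded by~$|q|$, and there are only $O(|A|)$ tuples.
\end{proof}

\begin{lemma}\label{flat}
Uniformly for $h,v$ in the unit ball of $\ell^2(\Z)$,
$$
\sum_{\cR^*}|h_{k_0}|\,|v_{k_1}|\cdots|v_{k_n}|\,\to\,0 \quad\text{as } \|h\|_{\ell^\infty}\to0 .
$$
\end{lemma}

\begin{proof}
For $n\le1$ the sum has at most two terms.
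For $n=2$ it is at most $2\|h\|_{\ell^\infty}$ by $(\dagger)$ and the Cauchy--Schwarz inequality.
Let $n=3$. For integers $a\ge0$ put
$$
A^0_a=\{k:2^{-a-1}<|h_k|\le2^{-a}\},
$$
and define $A^1_a=A^2_a=A^3_a$ in the same way with $v$ in place of~$h$.
Then $|A^j_a|\le4^{a+1}$, and the numbers $w_a=4^{-a}(|A^0_a|+|A^1_a|)$ have sum at most~$8$.
We must bound the sum over $a_0,\dots,a_3$ of
$$
\sigma\,=\,2^{-a_0-a_1-a_2-a_3}\,\bigl|\cR^*\cap(A^0_{a_0}\times\dots\times A^3_{a_3})\bigr| .
$$
Let $a$ be the smallest and $a+d$ the largest of the~$a_j$.
For given $a,d$ there are at most $(d+1)^4$ terms.
Applying $(\dagger)$ at the places of the two smallest~$a_j$,
and Lemma~\ref{count} to the union of the four sets, we find
$$
\sigma\le8\,w_a\,2^{-d} \qquad\text{and}\qquad \sigma\le c\,2^{4d}\,2^{-a/3}.
$$
By the first bound, the terms with $d>D$ contribute at most $64\sum_{d>D}(d+1)^42^{-d}$,
which is small for large~$D$. A term with $d\le D$ vanishes unless
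$2^{-a-D-1}<\|h\|_{\ell^\infty}$. By the second bound, these terms contribute at most
$c(D)\,\|h\|_{\ell^\infty}^{1/3}$.
\end{proof}

\subsection{Sparseness}\label{ss:sparse}
It remains to verify~$(\phi2)$. Put
$$
\cN(u)=F_{\bar u}-u\int_\T F_{u\bar u}\,dx, \qquad \Gamma(t)=\exp\Bigl(i\int_0^t\mu\Bigr).
$$
The map $\cN$ is Lipschitz from bounded subsets of $L^4([0,T]\times\T)$ to~$L^{4/3}$.
Since $(i\pp_t+\pp_x^2)(\Gamma u)=\Gamma\cN(u)$ and $\Gamma(T)=e^{-i\theta(\xi)}$,
Duhamel's formula gives
$$
\phi(\xi)-e^{i\theta(\xi)}\xi=e^{i\theta(\xi)}\bigl(u_*-iy(\xi)\bigr), \qquad
y(\xi)=\int_0^T\Gamma(t)\,S(-t)\,\cN(u)\,dt .
$$
We thus have to show that the vectors $y(\xi)$ form a sparse set.
By~\eqref{s2} they are bounded by some~$R$. We write $h_k=\hat h(k)$.

\begin{claim}\label{test}
Uniformly for $\xi\in B_r$ and $\|h\|_{L^2}\le1$ we have $\langle y(\xi),h\rangle\to0$
as $\sup_k|h_k|\to0$.
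\end{claim}

The claim suffices. Indeed, for $y=y(\xi)$ and $\eta>0$ the set $A=\{k:|y_k|>\eta R\}$ has at most
$\eta^{-2}$ elements, and $h=(y-\Pi_Ay)/R$ satisfies $\sup_k|h_k|\le\eta$ and
$\|y-\Pi_Ay\|^2=R\,\langle y,h\rangle$.

\begin{proof}[Proof of Claim~\ref{test}]
The number $\langle y(\xi),h\rangle$ is the real part of
$$
\int_0^T\!\!\int_\T\Gamma(t)\,\cN(u)\,\overline{S(t)h}\,dx\,dt .
$$
Cut $[0,T]$ into intervals $I$ of length at most $\eta\le1$, with left endpoints~$t_I$.
On $I$ replace $\Gamma$ by $\Gamma(t_I)$ and $u$ by $S(t-t_I)u(t_I)$.
This changes $\Gamma$ by~$O(\eta)$. By~\eqref{s2} it changes $u$ in $L^4$ by at most
$$
c\,\eta^{1/4}\Bigl(\sum_I\|F_{\bar u}\|^4_{L^{4/3}(I\times\T)}\Bigr)^{1/4}\,=\,O(\eta^{1/4}).
$$
So the integral changes by $O(\eta^{1/4})$, uniformly in $\xi$ and~$h$.
It is therefore enough to treat one fixed interval~$I$, with $\Gamma=1$ and $u=S(t)v$
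for $v$ in a bounded subset of~$L^2$.

Write $u^{+1}=u$ and $u^{-1}=\bar u$. A monomial $b(t,x)\,u^{\epsilon_1}\cdots u^{\epsilon_n}$
of~$F_{\bar u}$, where $n\le3$, contributes to $\cN(u)$ the term
$$
\cN_b(u)\,=\,b\prod_{j=1}^nu^{\epsilon_j}-\sum_{j:\,\epsilon_j=1}u\int_\T b\prod_{l\ne j}u^{\epsilon_l}\,dx .
$$
By homogeneity we can assume that $\|v\|_{L^2}\le1$. As $S(t)$ has period~$2\pi$, we can define
$$
\cI(b)\,=\,\int_{\T^2}\cN_b(S(t)v)\,\overline{S(t)h}\,dx\,dt \qquad\text{for } b\in L^\infty(\T^2).
$$
We must show that $\cI(\mathbf 1_Ib)\to0$ for continuous~$b$.
By~\eqref{s1} we have $|\cI(b)|\le c\,\|b\|_{L^\infty}$, and we gain a factor $|I'|^{1/8}$
if $b$ is supported in $I'\times\T$. Up to an arbitrarily small uniform error we can thus replace
$\mathbf 1_Ib$ first by a continuous function and then by a trigonometric polynomial.
By linearity we are left with $b=e^{i(qt-px)}$. With $\epsilon_0=-1$ we then have
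$$
\cI(b)\,=\,\sum_{\cR}\,(1-N)\,\bar h_{k_0}v_{k_1}^{\epsilon_1}\cdots v_{k_n}^{\epsilon_n},
$$
where $N$ is the number of indices $j\ge1$ with $\epsilon_j=1$ and $k_j=k_0$.

The sum over $\cR^*$ tends to zero by Lemma~\ref{flat}, and the tuples with $N=1$ do not contribute.
In each remaining tuple there are indices $l>j\ge1$ with $k_j=k_l$, and we are in one of two cases.
Either $N\ge2$ and $k_j=k_l=k_0$. Then the other entry, if there is one, is determined
by~\eqref{res}. Or $N=0$ and $\epsilon_j=-\epsilon_l$. Then the other entries form an unpaired
solution of~\eqref{res} of length at most two, and there are at most two such solutions.
In both cases $j$, $l$ and $k_j$ leave at most two possibilities for the tuple.
These tuples therefore contribute at most
$$
c\,\sup_k|h_k|\,\sum_k|v_k|^2\,\le\,c\,\sup_k|h_k| .
$$
The claim follows.
\end{proof}

This completes the proof of Proposition~\ref{adm}, and hence of Theorem~\ref{pde}.

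\end{document}
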